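\documentclass[11pt]{article}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mcal}{\mathcal}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{New restrictions on three-phase Golay array triads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avis and Jedwab proved that the number $N$ of entries in each array of a 3-phase Golay triad cannot be congruent to 4 modulo~6.
We extend their theorem to infinitely many array sizes for which $N$ is congruent to 2 modulo~6, by means of a polynomial identity in characteristic~3.
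We show that if $N$ is not divisible by~3 and at least three sides equal~2, then the size must be $2\times2\times2\times t$, where every prime factor of $t$ is congruent to $\pm1$ modulo~12.
In particular, a triad of size $2\times\dots\times2$ exists only in dimension~1.
We exclude a further infinite family of sizes having just two sides equal to~2.
We also give a product construction that supplies infinitely many new lengths of Golay sequence triads.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A Golay pair consists of two sequences whose aperiodic autocorrelations cancel at every nonzero shift~\cite{golay}. The length of a nontrivial 2-phase Golay pair is even, and Eliahou, Kervaire and Saffari~\cite{eks} showed that it has no prime factor congruent to 3 modulo~4. Golay pairs of multi-dimensional arrays were studied by Jedwab and Parker~\cite{jp}. Those of size $2\times\dots\times2$ exist in every dimension, and were classified by Xue and Wang~\cite{xw}. This paper concerns the corresponding objects over the cube roots of unity, for which three arrays are needed in place of two.

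Let $\om=e^{2\pi\sqrt{-1}/3}$. A \emph{$3$-phase array} of size $s_1\times\dots\times s_r$ is a family $\mcal{A}=(A_i)$ indexed by $i\in\Z^r$, where $A_i\in\{1,\om,\om^2\}$ for $i$ in
\[
I=\{(i_1,\dots,i_r) \mid 0\le i_k<s_k \mbox{ for each $k$}\}
\]
and $A_i=0$ otherwise. We call $s_1,\dots,s_r$ the \emph{sides} of the array, and write $N=s_1\cdots s_r$. An array with $r=1$ is a \emph{sequence}. The \emph{aperiodic autocorrelation} of $\mcal{A}$ at $u\in\Z^r$ is $C_{\mcal{A}}(u)=\sum_iA_i\overline{A_{i+u}}$. Three 3-phase arrays $\mcal{A},\mcal{B},\mcal{C}$ of equal size form a \emph{Golay triad} if
\[
\big(C_{\mcal{A}}+C_{\mcal{B}}+C_{\mcal{C}}\big)(u)=0 \quad\mbox{for all $u\ne0$}.
\]

Golay sequence triads go back to Frank~\cite{frank}. Avis and Jedwab~\cite{aj} determined by computer all Golay triads with $N\le24$, and proved that none exists when $N\equiv4\pmod6$ \cite[Theorem~4 and Corollary~12]{aj}. As far as we know, this has remained the only general restriction on the size; later papers such as \cite{pll,wmgx} deal with constructions of triads or of triples with a zero correlation zone. Avis and Jedwab asked whether every length not congruent to 4 modulo~6 occurs \cite[Q1]{aj}, and whether a side congruent to 4 modulo~6 is impossible in every dimension \cite[Q2]{aj}. Two sides of a Golay triad can always be replaced by their product \cite[Theorem~10]{aj}, so a positive answer to the second question would mean that at most one side can equal~2.

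Our main result confirms this consequence for several infinite families. Following Turyn~\cite{turyn}, we say that $3$ is \emph{self-conjugate} modulo an integer $t$ coprime to~$3$ if some power of $3$ is congruent to $-1$ modulo~$t$. This holds, for example, for $t=2,4,5,7,10,14,17,19,25,28$.

\begin{theorem}
\label{thm:main}
Let $t,t_1,\dots,t_e$ be integers greater than~$1$ and not divisible by~$3$. None of the following is the size of a $3$-phase Golay triad:
\begin{enumerate}[(i)]
\item $s_1\times\dots\times s_r$, where $s_1\cdots s_r\equiv4\pmod6$;
\item $2\times2\times2\times t_1\times\dots\times t_e$, where $e\ge2$;
\item $2\times2\times2\times t$, where $t$ is even or has a prime factor modulo which $3$ has even order;
\item $2\times2\times t_1\times\dots\times t_e$, where $e\ge2$ and $3$ is self-conjugate modulo each~$t_h$.
\end{enumerate}
\end{theorem}

Part $(i)$ is the result of Avis and Jedwab, which we recover by evaluating a polynomial identity at a single point. Parts $(ii)$ to $(iv)$ are new. Sizes that they exclude, and that are not excluded in~\cite{aj}, include
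\[
2\times2\times2\times2\times2,\qquad 2\times2\times2\times7,\qquad 2\times2\times4\times5,\qquad 2\times2\times5\times7.
\]
They also give a restriction on prime factors, reminiscent of that of~\cite{eks}.

\begin{corollary}
\label{cor:main}
Suppose that a $3$-phase Golay triad has all its sides greater than~$1$ and not divisible by~$3$, and has at least three sides equal to~$2$. Then its size is $2\times2\times2\times t$, where $t\equiv1\pmod{12}$ and every prime factor of $t$ is congruent to $\pm1$ modulo~$12$.
\end{corollary}

The integers $t$ that survive have density zero, and none is congruent to 4 modulo~6. So \cite[Q2]{aj} has a positive answer for the triads considered in Corollary~\ref{cor:main}. Together with Theorem~\ref{thm:main}~$(i)$, the corollary also shows that no Golay triad of size $2\times\dots\times2$ has dimension greater than~1, in contrast to the situation for pairs.

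In the direction of existence, we obtain Golay sequence triads of every length $3^a7^bs$, where $a\ge b\ge0$, $s\le24$ and $s\not\equiv4\pmod6$. Our results do not settle either of the two questions above in full. In particular, we exclude no further sequence length, and no size for which $3$ divides~$N$.

The paper has the following structure. Section~\ref{sec:identity} derives the polynomial identity, and Section~\ref{sec:two} adapts it to arrays having sides equal to~2. Section~\ref{sec:three-sides} proves Theorem~\ref{thm:main}~$(ii)$ and~$(iii)$ and Corollary~\ref{cor:main}, and Section~\ref{sec:two-sides} proves Theorem~\ref{thm:main}~$(iv)$. Section~\ref{sec:construction} gives the construction, and Section~\ref{sec:open} lists some cases that remain open.

\section{A polynomial identity for Golay triads}
\label{sec:identity}
In this section, we attach to a Golay triad a polynomial with coefficients in~$\Z_3^4$, and find a quadratic identity that it satisfies.

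We write $X\cdot Y=\sum_kX_kY_k$ for vectors over any commutative ring, and abbreviate $X\cdot X$ to~$X^2$. Let
\[
\rho=\operatorname{diag}(1,1,1,-1).
\]
Write $s=(s_1,\dots,s_r)$ and $\one=(1,\dots,1)$, and for $i\in I$ write $i'=s-\one-i$ and $z^i=z_1^{i_1}\cdots z_r^{i_r}$.

\begin{proposition}
\label{prop:identity}
Suppose that there is a $3$-phase $s_1\times\dots\times s_r$ Golay triad. Then there are vectors $m_i\in\Z_3^4$, for $i\in I$, such that $m_{i'}=\rho m_i$ and
\begin{equation}
\label{eqn:identity}
\Big(\sum_{i\in I}m_iz^i\Big)^2=Nz^{s-\one}+\Big(\sum_{i\in I}z^i\Big)\Big(\sum_{i\in I}\kappa_iz^i\Big),
\quad\mbox{where $\kappa_i=m_i\cdot m_{i'}-1$}.
\end{equation}
\end{proposition}

\begin{proof}
Let the entries of the three arrays at $i\in I$ be $\om^{a_i},\om^{b_i},\om^{c_i}$. Put $f_i=(a_i,b_i,c_i)\in\Z_3^3$ and $\sigma_i=a_i+b_i+c_i$. For $u\in\Z^r$ let $I_u=\{i\in I\mid i+u\in I\}$, and note that $i\mapsto(i+u)'$ permutes~$I_u$.

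A sum of cube roots of unity vanishes only when the three roots occur equally often. For $u\ne0$, each element of $\Z_3$ therefore occurs $|I_u|$ times among the coordinates of the vectors $f_i-f_{i+u}$ with $i\in I_u$. Hence, in~$\Z_3$,
\begin{equation}
\label{eqn:moments}
\sum_{i\in I_u}(\sigma_i-\sigma_{i+u})=0,\qquad \sum_{i\in I_u}(f_i-f_{i+u})^2=2|I_u| \qquad\mbox{for $u\ne0$}.
\end{equation}
For every $u$, the coefficient of $z^{s-\one-u}$ in $\big(\sum z^i\big)\big(\sum(\sigma_i-\sigma_{i'})z^i\big)$ is
\[
\sum_{i\in I_u}(\sigma_i-\sigma_{i'})=\sum_{i\in I_u}(\sigma_i-\sigma_{i+u})=0.
\]
So $\sigma_i=\sigma_{i'}$ for all $i\in I$. (For sequences, this is \cite[Proposition~3]{aj}.)

Now define
\[
m_i=\big(a_i+a_{i'},\ b_i+b_{i'},\ c_i+c_{i'},\ (a_i-b_i)-(a_{i'}-b_{i'})\big),
\]
so that $m_{i'}=\rho m_i$, and let $Q(m)=m\cdot\rho m$. Fix $u\ne0$. For $i\in I_u$, put $j=i+u$ and $X=f_i-f_j$ and $Y=f_{i'}-f_{j'}$. The coordinates of $X-Y$ sum to zero, and every $q\in\Z_3^3$ with this property satisfies $q^2=-(q_1-q_2)^2$. Therefore
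\[
Q(m_i-m_j)=(X+Y)^2+(X-Y)^2=2X^2+2Y^2.
\]
By \eqref{eqn:moments}, the sum of this over $i\in I_u$ is $8|I_u|=2|I_u|$. On the other hand,
\[
Q(m_i-m_j)=Q(m_i)+Q(m_{j'})+m_i\cdot m_{j'}.
\]
Since $j'$ runs through $I_u$ as $i$ does, we obtain
\[
\sum_{i\in I_u}m_i\cdot m_{(i+u)'}=2|I_u|-2\sum_{i\in I_u}Q(m_i)=\sum_{i\in I_u}\kappa_i.
\]
This says that the coefficients of $z^{s-\one-u}$ on the two sides of \eqref{eqn:identity} agree. For $u=0$ they agree by the definition of~$\kappa_i$.
\end{proof}

\begin{example}
The sequences $[\,1\ 1\ 1\,]$, $[\,1\ \om\ \om^2\,]$, $[\,1\ \om^2\ \om\,]$ form a Golay triad, for which
\[
m_0=(0,2,1,2),\quad m_1=(0,2,1,0),\quad m_2=(0,2,1,1),\quad (\kappa_0,\kappa_1,\kappa_2)=(0,1,0).
\]
Both sides of \eqref{eqn:identity} equal $z+z^2+z^3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(i)$]
Suppose that there is a Golay triad with $N$ even, say with $s_1$ even. Let $M$ be the value of $\sum m_iz^i$ at $z=(-1,1,\dots,1)$. The relation $m_{i'}=\rho m_i$ gives $\rho M=-M$, so that $M=(0,0,0,g)$ for some $g\in\Z_3$. Then \eqref{eqn:identity} gives $g^2=-N$, and so $N\not\equiv1\pmod3$.
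\end{proof}

\section{Golay triads having sides equal to 2}
\label{sec:two}
In this section, we rewrite \eqref{eqn:identity} in a form suited to sides equal to~2, and prove a lemma that forces certain inner products to be~$\pm1$.

Until the end of Section~\ref{sec:two-sides}, we suppose that there is a Golay triad of size
\[
\underbrace{2\times\dots\times2}_{d}\times t_1\times\dots\times t_e,
\]
where $d\in\{2,3\}$, $e\ge1$, and each $t_h$ is greater than~1 and not divisible by~3. Put $t=t_1\cdots t_e$. By Theorem~\ref{thm:main}~$(i)$, we have $N=2^dt=-1$ in~$\Z_3$.

Let $R=\Z_3[w_1^{\pm1},\dots,w_e^{\pm1}]$. This is a unique factorisation domain, whose units are the monomials and their negatives. Write $\ct(f)$ for the constant term of $f\in R$, and let $f^*=f(w_1^{-1},\dots,w_e^{-1})$. We apply $*$ to vectors coordinatewise.

Index the arrays by pairs $(i,j)$, where $i\in\{0,1\}^d$ and $0\le j_h<t_h$. Put
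\[
w^{[j]}=\prod_{h=1}^ew_h^{2j_h-t_h+1},\qquad J=\sum_jw^{[j]}.
\]
Let $\eps_k=(-1)^{i_k}$, and for $S\subseteq\{1,\dots,d\}$ let $\eps^S=\prod_{k\in S}\eps_k$. The functions $\eps^S$ form a basis for the functions of~$i$, so there are unique $V_S\in R^4$ and $K_S\in R$ such that, for all~$i$,
\[
\sum_jm_{i,j}w^{[j]}=\sum_S\eps^SV_S,\qquad \sum_j\kappa_{i,j}w^{[j]}=\sum_S\eps^SK_S.
\]
We write $V_{12}$ for $V_{\{1,2\}}$, and similarly for other subsets.

\begin{proposition}
\label{prop:V}
Let $x_1,\dots,x_d$ be indeterminates, and write $x^S=\prod_{k\in S}x_k$. Then
\begin{align}
V_S^*&=(-1)^{|S|}\rho V_S, \label{eqn:sym}\\
\Big(\sum_SV_Sx^S\Big)^2&=-\prod_{k=1}^d(1-x_k^2)+J\sum_SK_Sx^S, \label{eqn:V}\\
\ct(JK_S)&=\sum_{T\triangle U=S}(-1)^{|U|}\ct(V_T\cdot V_U)\quad\mbox{for $S\ne\emptyset$}, \label{eqn:ct}
\end{align}
where the last sum is over the ordered pairs $(T,U)$ whose symmetric difference is~$S$.
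\end{proposition}

\begin{proof}
Passing from $(i,j)$ to $(i,j)'$ negates each $\eps_k$ and inverts~$w^{[j]}$, which gives~\eqref{eqn:sym}.

In \eqref{eqn:identity}, put $z_{d+h}=w_h^2$ and divide by $\prod_{k\le d}(1+z_k)^2\prod_hw_h^{2(t_h-1)}$. With $x_k=(1-z_k)/(1+z_k)$ we have, in characteristic~3,
\[
\sum_{i\in\{0,1\}^d}\eps^Sz^i=x^S\prod_{k=1}^d(1+z_k),\qquad \frac{z_k}{(1+z_k)^2}=1-x_k^2.
\]
This gives \eqref{eqn:V}, because $N=-1$.

Finally, summing the definition of $\kappa_{i,j}$ over $j$ gives
\[
\ct\Big(J\sum_S\eps^SK_S\Big)=\sum_j\kappa_{i,j}=\ct\bigg(\Big(\sum_T\eps^TV_T\Big)\cdot\Big(\sum_U(-\eps)^UV_U\Big)\bigg)-t.
\]
Comparison of the coefficients of $\eps^S$ gives~\eqref{eqn:ct}.
\end{proof}

The last term of \eqref{eqn:V} has degree at most 1 in each~$x_k$. The coefficients of $(x^S)^2$ and $(x^S)^2x_k$ therefore show that
\begin{equation}
\label{eqn:orth}
V_S^2=-(-1)^{|S|},\qquad V_S\cdot V_{S\cup\{k\}}=0\qquad\mbox{for $S\ne\emptyset$ and $k\notin S$}.
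\end{equation}

The next lemma exploits the fact that $\rho$ has determinant~$-1$.

\begin{lemma}
\label{lem:square}
Let $L$ be a field of characteristic~$3$ with an automorphism~$\tau$, and let $c,\eta\in\{1,-1\}$. Suppose that $U_0,U_1,U_2,U_3\in L^4$ satisfy the polynomial identity
\[
(U_0+xU_1+yU_2+xyU_3)^2=c(1-x^2)(1-y^2).
\]
Suppose also that $\tau U_k=\eta\rho U_k$ for $k=0,3$, and that $\tau U_k=-\eta\rho U_k$ for $k=1,2$. Then
\[
U_1\cdot U_2=-U_0\cdot U_3\in\{1,-1\}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=U_1\cdot U_2$, which is fixed by~$\tau$. By comparing coefficients, we find that the Gram matrix of $U_0,U_3,U_1,U_2$ is
\[
\begin{bmatrix}c&-\gamma&0&0\\-\gamma&c&0&0\\0&0&-c&\gamma\\0&0&\gamma&-c\end{bmatrix}.
\]
Its determinant is $(1-\gamma^2)^2$. So $\Delta=\det(U_0,U_3,U_1,U_2)$ equals $\pm(1-\gamma^2)$, and is fixed by~$\tau$. But $\tau\Delta=(\det\rho)\Delta=-\Delta$. Therefore $\Delta=0$ and $\gamma^2=1$.
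\end{proof}

Let $\F$ be an algebraic closure of~$\Z_3$. By a \emph{hyperplane in direction~$h$} we shall mean a set
\[
H(h,\xi)=\{w\in(\F\setminus\{0\})^e\mid w_h=\xi\},\quad\mbox{where $\xi^{2t_h}=1$ and $\xi^2\ne1$}.
\]
There is a hyperplane in every direction, because $t_h>1$ is coprime to~3, and hyperplanes in different directions meet. The restriction of $f\in R$ to $H(h,\xi)$ is a Laurent polynomial over $\F$ in the remaining variables, and the restriction of $J$ is zero.

\section{Nonexistence result for three sides equal to 2}
\label{sec:three-sides}
In this section, we take $d=3$ and prove Theorem~\ref{thm:main}~$(ii)$ and~$(iii)$. The letters $k,\ell,n$ denote $1,2,3$ in any order, and we write $W_k=V_{\ell n}$.

The coefficient of $x_k^2$ in \eqref{eqn:V} gives
\[
(V_k+x_\ell V_{k\ell}+x_nV_{kn}+x_\ell x_nV_{123})^2=(1-x_\ell^2)(1-x_n^2).
\]
By \eqref{eqn:sym}, we may apply Lemma~\ref{lem:square} over the field of fractions of~$R$, with $\tau=*$ and $\eta=-1$. So there are constants $\gamma_k\in\{1,-1\}$ such that
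\begin{equation}
\label{eqn:gamma}
W_\ell\cdot W_n=-V_k\cdot V_{123}=\gamma_k.
\end{equation}
We first determine their product.

\begin{proposition}
\label{prop:product}
We have $\gamma_1\gamma_2\gamma_3=1$.
\end{proposition}

\begin{proof}
The coefficient of $x_\ell x_n$ in \eqref{eqn:V} gives
\begin{equation}
\label{eqn:face}
JK_{\ell n}=2(V_\emptyset\cdot W_k+V_\ell\cdot V_n),
\end{equation}
whereas \eqref{eqn:ct} and \eqref{eqn:gamma} give $\ct(JK_{\ell n})=2\ct(V_\emptyset\cdot W_k-V_\ell\cdot V_n+2\gamma_k)$. Hence
\[
\ct(V_\ell\cdot V_n)=\gamma_k.
\]
Let $E_k=V_k+\gamma_kV_{123}$. By \eqref{eqn:orth} and \eqref{eqn:gamma},
\[
E_k\cdot V_{123}=0,\qquad E_k^2=0,\qquad E_\ell\cdot W_k=0,\qquad E_\ell\cdot E_n=V_\ell\cdot V_n-\gamma_\ell\gamma_n.
\]

Suppose, for a contradiction, that $\gamma_1\gamma_2\gamma_3=-1$. Then $E_\ell\cdot E_n$ has constant term $2\gamma_k$, and so is nonzero. The Gram determinant $2(E_1\cdot E_2)(E_1\cdot E_3)(E_2\cdot E_3)$ of $E_1,E_2,E_3$ is therefore nonzero. So, over the field of fractions of~$R$, these vectors form a basis of the nondegenerate 3-dimensional space~$V_{123}^\perp$. Each $W_k$ is a nonzero vector of this space orthogonal to $E_\ell$ and~$E_n$, and so $W_k\cdot E_k\ne0$. It follows that $W_1,W_2,W_3$ also form a basis, and so have nonzero Gram determinant. But this determinant is
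\[
\det\begin{bmatrix}-1&\gamma_3&\gamma_2\\\gamma_3&-1&\gamma_1\\\gamma_2&\gamma_1&-1\end{bmatrix}=2+2\gamma_1\gamma_2\gamma_3=0. \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:D}
There are $D_1,D_2,D_3\in R$, satisfying $D_k^*=-D_k$, with the following property: on each hyperplane, one of them is identically $1$ and another is identically~$-1$.
\end{proposition}

\begin{proof}
Multiply $V_S$ and $K_S$ by $\prod_{k\in S}\gamma_k$, for each~$S$. This preserves \eqref{eqn:sym} and \eqref{eqn:V}, and replaces each $\gamma_k$ by $\gamma_1\gamma_2\gamma_3$. By Proposition~\ref{prop:product}, we may therefore assume that $\gamma_1=\gamma_2=\gamma_3=1$. The Gram matrix of $W_1,W_2,W_3$ and its inverse are then
\[
\begin{bmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{bmatrix}\quad\mbox{and}\quad\begin{bmatrix}0&-1&-1\\-1&0&-1\\-1&-1&0\end{bmatrix}.
\]
Since $V_{123}^2=1$ and $V_{123}\cdot W_k=0$, all $X,Y\in R^4$ satisfy
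\begin{equation}
\label{eqn:expand}
X\cdot Y=(X\cdot V_{123})(Y\cdot V_{123})-\sum_{p\ne q}(X\cdot W_p)(Y\cdot W_q),
\end{equation}
where the sum is over ordered pairs.

Let $D_k=V_k\cdot W_k$, so that $D_k^*=-D_k$ by \eqref{eqn:sym}. Let $p_1,p_2,p_3$ be the elementary symmetric polynomials in $D_1,D_2,D_3$. Since $V_k\cdot V_{123}=-1$ and $V_k\cdot W_\ell=0$, equation \eqref{eqn:expand} gives $V_\ell\cdot V_n=1-D_\ell D_n$.

Now restrict to a hyperplane, so that we work in an integral domain in which $J=0$. From \eqref{eqn:face} and the coefficient of $x_1x_2x_3$ in \eqref{eqn:V},
\[
V_\emptyset\cdot W_k=D_\ell D_n-1,\qquad V_\emptyset\cdot V_{123}=-p_1.
\]
The coefficients of $x_k$ and of $1$ in \eqref{eqn:V} give $V_\emptyset\cdot V_k=0$ and $V_\emptyset^2=-1$. Expanding these by \eqref{eqn:expand}, we obtain
\begin{align}
0&=p_1-D_k(D_kD_\ell+D_kD_n-2)=(D_\ell+D_n)(1-D_k^2), \label{eqn:D1}\\
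-1&=p_1^2-2(p_1p_3-2p_2+3)=p_1^2+p_1p_3+p_2. \label{eqn:D2}
\end{align}

Suppose first that every $D_k$ equals $\pm1$. They are not all equal, since otherwise $p_1=p_2=0$, contrary to~\eqref{eqn:D2}. So both signs occur, as required.

Otherwise, we may suppose that $D_1^2\ne1$. Then $D_3=-D_2$ by \eqref{eqn:D1}. The sum of the cases $k=2$ and $k=3$ of \eqref{eqn:D1} now gives $D_1(1-D_2^2)=0$, and \eqref{eqn:D2} becomes $(1+D_1^2)(1-D_2^2)=0$. Therefore $D_2^2=1$, and $\{D_2,D_3\}=\{1,-1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(ii)$]
Suppose that $e\ge2$, and choose hyperplanes $H(1,\xi)$ and $H(2,\zeta)$. By Proposition~\ref{prop:D}, on each of them at least two of $D_1,D_2,D_3$ are nonzero constants. So some $D_k$ is a nonzero constant on both; let its value on $H(1,\xi)$ be~$c$. Since $D_k^*=-D_k$, its value on $H(1,\xi^{-1})$ is~$-c$. But $H(2,\zeta)$ meets both $H(1,\xi)$ and $H(1,\xi^{-1})$, so $c=-c$. This is a contradiction.
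\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(iii)$]
Here $e=1$, and a hyperplane is a single point. If $t$ is even, let $\xi\in\F$ have order~4. Otherwise, let $\xi$ have order~$q$, where $q$ is a prime factor of $t$ modulo which $3$ has even order. In both cases $\{\xi\}$ is a hyperplane, and $\xi^{3^a}=\xi^{-1}$ for some~$a$. By Proposition~\ref{prop:D}, we have $D_k(\xi)=1$ for some~$k$. The coefficients of $D_k$ lie in~$\Z_3$, so we reach the contradiction
\[
1=D_k(\xi)^{3^a}=D_k(\xi^{-1})=-D_k(\xi)=-1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The size $2\times2\times2$ is impossible, because it would give a $2\times4$ Golay triad and there is none \cite[Theorem~10 and Table~2]{aj}. By Theorem~\ref{thm:main}~$(ii)$ and~$(iii)$, the size is therefore $2\times2\times2\times t$, where $t$ is odd and $3$ has odd order modulo each prime factor $q$ of~$t$. Then $3$ is a square modulo~$q$, so $q\equiv\pm1\pmod{12}$ by quadratic reciprocity. Hence $t\equiv\pm1\pmod{12}$, and Theorem~\ref{thm:main}~$(i)$ rules out the negative sign.
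\end{proof}

\section{Nonexistence result for two sides equal to 2}
\label{sec:two-sides}
In this section, we prove Theorem~\ref{thm:main}~$(iv)$. We take $d=2$ and $e\ge2$, and suppose that $3$ is self-conjugate modulo each~$t_h$. Let
\[
\gamma=V_1\cdot V_2\in R,
\]
so that $\gamma^*=\gamma$. We shall determine $\gamma$ on every hyperplane and at the point~$\one$, and then show that these values are incompatible with a factorisation of $1-\gamma^2$.

\begin{proposition}
\label{prop:values}
There is $c\in\{1,-1\}$ such that $\gamma$ is identically $c$ on every hyperplane and $\gamma(\one)=-c$.
\end{proposition}

\begin{proof}
Let $H(h,\xi)$ be a hyperplane, and let $L$ be the field of rational functions over $\F$ in the variables other than~$w_h$. By self-conjugacy, some power $\tau$ of the Frobenius automorphism of $\F$ inverts~$\xi^2$. So $\tau\xi=\delta\xi^{-1}$, where $\delta=\pm1$. Extend $\tau$ to $L$ by inverting each variable. Every exponent of $w_h$ in $V_S$ has the parity of $t_h-1$. By \eqref{eqn:sym}, the restrictions of the $V_S$ to the hyperplane therefore satisfy
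\[
\tau V_S=\delta^{t_h-1}(-1)^{|S|}\rho V_S.
\]
Then \eqref{eqn:V} and Lemma~\ref{lem:square} show that $\gamma$ restricts to a constant~$\pm1$. Since $e\ge2$ and hyperplanes in different directions meet, this constant has the same value $c$ for all hyperplanes.

By \eqref{eqn:V} we have $JK_{12}=2(V_\emptyset\cdot V_{12}+\gamma)$, and by \eqref{eqn:ct} we have $\ct(JK_{12})=2\ct(V_\emptyset\cdot V_{12}-\gamma)$. So $\ct(\gamma)=0$. Now $\gamma$ is a Laurent polynomial in the variables $y_h=w_h^2$, in which each exponent of $y_h$ has absolute value less than~$t_h$. The sum of its values at the $t$ points satisfying $y_1^{t_1}=\dots=y_e^{t_e}=1$ is therefore $t\ct(\gamma)=0$. At each of these points other than $y=\one$, its value is~$c$. Hence $\gamma(\one)=-(t-1)c=-c$, because $t=N=-1$ in~$\Z_3$.
\end{proof}

\begin{proposition}
\label{prop:factor}
The element $1-\gamma^2$ has a nonzero divisor $\alpha\in R$ such that $\alpha^*=u\alpha$, where $u$ is a unit of $R$ satisfying $u(\one)=-1$.
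\end{proposition}

\begin{proof}
Let $\phi$ be the skew-symmetric $4\times4$ matrix over $R$ defined by
\[
(\phi X)\cdot Y=\det(V_{12},V_1,X,Y).
\]
Recall from \eqref{eqn:orth} that $V_{12}^2=-1$, that $V_1^2=V_2^2=1$, and that $V_{12}$ is orthogonal to $V_1$ and~$V_2$. Over the field of fractions of~$R$, let $\Pi$ be the nondegenerate plane orthogonal to $V_{12}$ and~$V_1$. Then $\phi$ annihilates $V_{12}$ and~$V_1$, and its image lies in~$\Pi$. By the Cauchy--Binet formula, $(\phi X)^2$ is the Gram determinant of $V_{12},V_1,X$, which equals $-X^2$ when $X\in\Pi$. As $\phi$ is skew-symmetric, it follows that $\phi^2$ is the orthogonal projection onto~$\Pi$. Since $\phi$ has trace zero, its eigenvalues on $\Pi$ are $1$ and~$-1$. So $\pi=(\phi^2+\phi)/2$ is a matrix over $R$ of rank~1 and trace~1.

Let $Z=\phi^2V_2=V_2-\gamma V_1$, and put
\[
X=Z+\phi Z=2\pi V_2,\qquad Y=Z-\phi Z.
\]
Then $X^2=0$ and $X\cdot Y=2Z^2=2(1-\gamma^2)$. The latter is nonzero, because $\gamma$ is not constant by Proposition~\ref{prop:values}. We have $Z^*=-\rho Z$ by \eqref{eqn:sym}, and then $(\phi Z)^*=-\rho\,\phi Z$ by \eqref{eqn:sym} and $\det\rho=-1$. Therefore $X^*=-\rho X$.

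Write $X=\alpha E$, where $\alpha\in R$ and the coordinates of $E\in R^4$ have no common factor. Then $\alpha$ divides $1-\gamma^2$, and $E^2=0$. Unique factorisation applied to $\alpha^*E^*=-\alpha\rho E$ gives a unit $u$ such that
\[
\alpha^*=u\alpha,\qquad uE^*=-\rho E.
\]
Each column of $\pi$ is a multiple of $E$ by an element of~$R$, and $\pi$ has trace~1, so $E(\one)\ne0$. If $u(\one)=1$, then $E(\one)=-\rho E(\one)$ has the form $(0,0,0,g)$, and $E^2=0$ forces $g=0$. This is impossible, and so $u(\one)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~$(iv)$]
Let $c$ and $\alpha$ be as in Propositions~\ref{prop:values} and~\ref{prop:factor}. The elements $1+c\gamma$ and $1-c\gamma$ are coprime and are fixed by~$*$. We may therefore write $\alpha=\beta\beta_0$, where $\beta$ divides $1+c\gamma$ and $\beta_0$ divides $1-c\gamma$, and
\[
\beta^*=v\beta,\qquad \beta_0^*=v_0\beta_0
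\]
for units $v,v_0$ satisfying $v(\one)v_0(\one)=-1$. Since $1-c\gamma(\one)=2$, we have $\beta_0(\one)\ne0$ and so $v_0(\one)=1$. Hence
\begin{equation}
\label{eqn:beta}
\beta^*=-w_1^{n_1}\cdots w_e^{n_e}\beta\quad\mbox{for some integers $n_1,\dots,n_e$}.
\end{equation}

For $h=1,2$, let $\xi_h\in\F$ have order $4$ if $t_h$ is even, and order $t_h$ otherwise. Then $H(h,\xi_h)$ is a hyperplane, and some power $\tau_h$ of the Frobenius automorphism inverts~$\xi_h$. On this hyperplane $1+c\gamma=2$, so $\beta$ restricts to a unit, say
\[
b_h\prod_{g\ne h}w_g^{a_{h,g}},\quad\mbox{where $0\ne b_h\in\F$}.
\]
The coefficients of $\beta$ lie in $\Z_3$, so the restriction of $\beta^*$ is $\tau_h(b_h)\prod_{g\ne h}w_g^{-a_{h,g}}$. Then \eqref{eqn:beta} gives
\begin{equation}
\label{eqn:exponents}
n_g=-2a_{h,g}\quad\mbox{for $h\in\{1,2\}$ and $g\ne h$}.
\end{equation}
Every $n_g$ is therefore even. After multiplying $\beta$ by $\prod_gw_g^{n_g/2}$, we may assume that $\beta^*=-\beta$. Now \eqref{eqn:exponents} shows that $\beta$ is the constant $b_h$ on $H(h,\xi_h)$, for $h=1,2$. It is consequently the constant $-b_1$ on $H(1,\xi_1^{-1})$. Since $H(2,\xi_2)$ meets both $H(1,\xi_1)$ and $H(1,\xi_1^{-1})$, we obtain $b_1=b_2=-b_1$, a contradiction.
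\end{proof}

\section{A construction of Golay triads}
\label{sec:construction}
In this section, we enlarge the set of sizes for which Golay triads are known to exist.

Avis and Jedwab \cite[Theorem~13]{aj}, building on~\cite{frank}, showed that a side equal to 3 can be adjoined to any Golay triad. We show that a side equal to 7 can be adjoined at the same time. Multiplication by a paraunitary matrix is a standard device for complementary sets; see for example~\cite{wmgx}. The matrix needed here amounts to three mutually orthogonal triads of length~7. Such triads are exhibited in \cite[Section~5]{aj}, where they are used for the sizes $2\times7$ and $3\times7$. We give a closed form for the matrix, so that no computation is required.

\begin{theorem}
\label{thm:21}
Suppose that there is a $3$-phase $s_1\times\dots\times s_r$ Golay triad. Then there is a $3$-phase $7\times3\times s_1\times\dots\times s_r$ Golay triad.
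\end{theorem}

\begin{proof}
For a matrix $P$ of complex Laurent polynomials, let $P^\dagger$ be obtained by transposing, conjugating the coefficients, and inverting the variables. The generating polynomials $A,B,C$ of three 3-phase arrays come from a Golay triad exactly when $A^\dagger A+B^\dagger B+C^\dagger C$ is constant.

Let $v=(1,x,x^3)^T$ and $G=vv^\dagger-I_3$, so that $G^\dagger=G$ and $G^2=G+2I_3$. Let $\mu=1/(\om-1)$. Since $\mu+\overline\mu=-1$ and $|\mu|^2=1/3$, we have $(G+\mu I_3)^\dagger(G+\mu I_3)=\frac73I_3$. With $F=(\om^{pq})_{0\le p,q<3}$, the matrix
\[
U=F\,(G+\mu I_3)\operatorname{diag}(1,1,\om)\,F
\]
therefore satisfies $U^\dagger U=21I_3$.

The diagonal of $G$ is zero, and its other entries are the six distinct monomials $x^{\pm1},x^{\pm2},x^{\pm3}$. So the coefficient of each of these monomials in each entry of $U$ is a cube root of unity. The constant term of the $(p,q)$ entry is $\mu(1+\om^n+\om^{2n+1})$, where $n=p+q$. This equals $\om^2,\om^2,\om$ for $n\equiv0,1,2\pmod3$, respectively. Each entry of $x^3U$ is thus the generating polynomial of a 3-phase sequence of length~7.

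Let $A,B,C$ be the generating polynomials of the given triad, in variables other than $x$ and~$y$. The three entries of $P=x^3U\,(A,\,yB,\,y^2C)^T$ are generating polynomials of 3-phase arrays of size $7\times3\times s_1\times\dots\times s_r$, and $P^\dagger P=21(A^\dagger A+B^\dagger B+C^\dagger C)$ is constant.
\end{proof}

\begin{corollary}
\label{cor:lengths}
There is a $3$-phase Golay sequence triad of length $3^a7^bs$ whenever $a\ge b\ge0$, $1\le s\le24$ and $s\not\equiv4\pmod6$.
\end{corollary}

\begin{proof}
A triad of length $s$ exists, trivially for $s=1$ and by \cite[Table~1]{aj} otherwise. Apply Theorem~\ref{thm:21} a total of $b$ times and \cite[Theorem~13]{aj} a total of $a-b$ times, and then join all the sides using \cite[Corollary~11]{aj}.
\end{proof}

The number of lengths up to $X$ given by Corollary~\ref{cor:lengths} has order $(\log X)^2$, whereas the number given by~\cite{aj} has order $\log X$. The smallest new length is~105.

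\section{Open Questions}
\label{sec:open}
In this section, we record the nearest cases that our methods do not decide.

Corollary~\ref{cor:main} leaves a thin set of sizes, the smallest of which is $2\times2\times2\times13$:
\begin{enumerate}
\item[Q1.] Can the size $2\times2\times2\times t$ be excluded for every $t$ not divisible by~$3$?
\end{enumerate}
Lemma~\ref{lem:square} needs a nonzero constant $c$, and so gives no information when $3$ divides~$N$. The following special case of \cite[Q2]{aj} would contain parts $(ii)$ to $(iv)$ of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[Q2.] Can the size $2\times2\times t$ be excluded for every positive integer~$t$?
\end{enumerate}
Every length produced by Theorem~\ref{thm:21} is a multiple of~3:
\begin{enumerate}
\item[Q3.] Are there infinitely many lengths of 3-phase Golay sequence triads that are not divisible by~$3$?
\end{enumerate}

\end{document}
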